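\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\begin{frontmatter}

\title{Existence of the Griffiths Exponent for the Contact Process in a Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the contact process on $\Z^d$, $d\geq 2$, with independent random recovery and infection rates. Site and bond dilution are allowed. We work in the Griffiths phase, where the spatial extent of the infection has an exponential tail but rare regions are locally supercritical. We prove that the annealed probability of survival up to time $t$ is $t^{-b+o(1)}$ for a single exponent $b\in(0,\infty)$, as predicted by Noest, and we give a variational formula for $b$. It follows that the extinction time in a box of side $n$ is $n^{d/b+o(1)}$, and that the response to a small spontaneous infection rate $\eta$ is $\eta^{\min(b,1)+o(1)}$. The proof attaches long-lived regions of many widely separated sizes to one supercritical strip.
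\end{abstract}

\begin{keyword}
Contact process \sep Random environment \sep Griffiths phase \sep Dynamical exponent \sep Metastability
\MSC[2020] 60K35 \sep 60K37 \sep 82C44
\end{keyword}

\end{frontmatter}

\section{Introduction}

The contact process in a static random environment has been studied since \cite{N1988,BDS1991,L1991,A1992,K1994}. One of its best known features is the Griffiths phase, in which the infection dies out but rare favourable regions make its density decay like a power of time. We prove that the exponent of this power law exists.

Let $d\geq 2$ and $a\in(0,1)$. Each site $x\in\Z^d$ has a recovery rate $\delta_x\in[a,1/a]\cup\{\infty\}$, and each nearest-neighbour edge $e$ has an infection rate $\lambda_e\in\{0\}\cup[a,1/a]$. A site with $\delta_x=\infty$ is deleted. An edge is \textit{open} if its rate is positive and neither endpoint is deleted. Under $\PP$, with expectation $\EE$, the rates are independent, the $\delta_x$ have a common law, and so do the $\lambda_e$. Environments are ordered by declaring $\omega\geq\omega'$ when $\omega$ has larger infection rates and smaller recovery rates.

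Given the environment, an infected site $x$ recovers at rate $\delta_x$ and infects across each open edge $e$ at rate $\lambda_e$. We write $P$ and $E$ for the quenched probability and expectation, and $\bP=\EE P$ for the annealed probability. For the process started from the origin, let $T$ be the extinction time and $\mathcal{R}$ the largest sup-norm of a site that is ever infected. Both are zero if the origin is deleted. By self-duality, $\bP(T>t)$ is also the density at time $t$ of the process started with all sites infected.

The Griffiths phase is characterized by short-range spatial correlations together with locally supercritical regions (see \cite[Section 2.3]{DSH2007}). We take these two properties as our hypotheses.
\begin{itemize}
\item[(A)] There are $c_0,C_0\in(0,\infty)$ such that $\bP(\mathcal{R}\geq r)\leq C_0e^{-2c_0r}$ for all $r$.
\item[(B)] There are $\lambda_*,\delta_*\in(0,\infty)$ such that $\PP(\lambda_e\geq\lambda_*)>0$, $\PP(\delta_x\leq\delta_*)>0$, and $\lambda_*/\delta_*$ exceeds the critical value of the homogeneous contact process on $\Z^d$.
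\end{itemize}

Noest \cite{N1988} predicted that in this phase $\bP(T>t)\approx t^{-d/z'}$, with a non-universal dynamical exponent $z'$. The usual argument balances the probability $e^{-cv}$ of a defect-free region of volume $v$ against its lifetime $e^{c'v}$. The exponent has been measured in simulations in two and three dimensions \cite{VFM2009,V2012}. On the rigorous side, Bramson, Durrett and Schonmann \cite{BDS1991} studied the effect of rare regions in one dimension, and Klein \cite{K1994} proved extinction with quenched exponential decay in space at small infection rates. More recently, Durrett \cite{D2024} obtained polynomial lower bounds on survival times for diluted models below the percolation threshold.

Choosing a particular favourable region gives only a bound on the exponent, since the best regions need not be defect-free or compact. Nor do polynomial upper and lower bounds show that $\log\bP(T>t)/\log t$ converges. To our knowledge, convergence was open in $d\geq 2$, even below the percolation threshold.

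The natural approach is to join two regions of lifetime $t$ into one of lifetime $t^{2-o(1)}$. Product bounds of this kind were proved by Mountford \cite{M1999} for homogeneous boxes. They were proved by Schapira and Valesin \cite{SV2017} for trees when the infection rate exceeds the critical value of $\Z$, so that every path transmits well. In our setting the long-lived part of a region may lie at distance of order $\log t$ from its boundary. Joining two such parts then costs a fixed power of $t$, either in probability or in lifetime, and this changes the exponent.

We pay this cost only once, for many sizes of region together. We start from a supercritical strip and attach nearly optimal regions along it periodically. We then thread the resulting wire through much larger nearly optimal regions, and repeat. Each round adds the same amount to the logarithm of the lifetime per unit length, so the cost of the strip becomes negligible. The main work is to show that the lifetimes multiply although the wire passes through the regions attached to it.

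Section 2 states the results, and Section 3 contains preparatory lemmas. Wires are studied in Section 4. Theorems~\ref{teo1} and \ref{teo2} are proved in Sections 5 and 6.

\section{Main Results}

We first define the quantities in the variational formula. Call a set of sites \textit{favourable} if $\delta_x\leq\delta_*$ at its sites and $\lambda_e\geq\lambda_*$ on all edges incident to it. Let
\[
\Sigma_n=\{0,\ldots,n-1\}\times\{0,\ldots,\ell\}^{d-1},
\]
where the width $\ell$, and a minimal length $n_0$, are fixed in Lemma~\ref{strip}.

A \textit{cell} consists of a box $B=\{0,\ldots,h-1\}\times\{-w,\ldots,w\}^{d-1}$, with $h\geq n_0$ and $w\geq\ell$, and an increasing event $\cC$ of positive $\PP$-probability. The event must depend only on the sites of $B$ and the edges incident to them, and it must force $\Sigma_h$ to be favourable. Let $\cC^N$ be the intersection of the translates of $\cC$ by $jhe_1$, $0\leq j<N$. For $\omega\in\cC^N$, take in each box $B+jhe_1$ the sites joined to the strip by an open path inside that box. The union of these $N$ sets, with all open edges between its sites, is the \textit{wire} $\Gamma_N(\omega)$.

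For a finite graph $H$ with rates, let $\tau(H)$ be the mean extinction time of the contact process on $H$ started with all sites infected. Define
\begin{equation}\label{betagamma}
g_N(\cC)=\inf_{\omega\in\cC^N}\log\tau(\Gamma_N(\omega)),\qquad
\gamma(\cC)=\liminf_{N\to\infty}\frac{g_N(\cC)}{Nh},\qquad
\beta(\cC)=-\frac{\log\PP(\cC)}{h}.
\end{equation}

\begin{theorem}[Griffiths exponent]\label{teo1}
Let $d\geq2$ and assume \textup{(A)} and \textup{(B)}. Then the limit
\[
b=-\lim_{t\to\infty}\frac{\log\bP(T>t)}{\log t}
\]
exists and lies in $(0,\infty)$. Moreover, $b=\inf_{\cC}\beta(\cC)/\gamma(\cC)$, the infimum being over all cells.
\end{theorem}

The same exponent governs finite systems and the response to an external field. Let $T_n$ be the extinction time of the process on $\Lambda_n=\{-n,\ldots,n\}^d$ started with all sites infected, with all $T_n$ defined by one graphical construction. Let $\rho(\eta)$ be the annealed stationary density when every undeleted site is also infected spontaneously at rate $\eta$.

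\begin{theorem}[Dynamical exponent and response]\label{teo2}
Under the hypotheses of Theorem~\ref{teo1}:
\begin{enumerate}
\item $\log T_n/\log n\to d/b$ almost surely under $\bP$.
\item $\log\rho(\eta)/\log\eta\to\min(b,1)$ as $\eta\downarrow0$.
\end{enumerate}
\end{theorem}

Thus $z'=d/b$. Condition (A) is expected to hold up to the critical point, but we do not prove this. Lemma~\ref{suff} verifies it for every site or bond dilution below the percolation threshold, whatever the infection rate. It also verifies it for a class of undiluted environments in which the favourable rates are rare. Our construction needs room beside the strip, and does not apply when $d=1$.

\section{Preparations}

This section contains six lemmas. Lemmas~\ref{restart} and \ref{strip} are standard. Lemma~\ref{twocluster} is used to prove Lemma~\ref{mixing}, which in turn gives Lemma~\ref{meta}. These last two are needed in Sections 4 and 5. Lemma~\ref{suff} gives sufficient conditions for (A).

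We use the graphical construction, with Poisson recovery marks and infection arrows at all real times \cite{L1999}. We write $(x,s)\to(y,s')$ if there is an infection path between these points. A path \textit{spans} a time interval if it is defined on all of it. Since the rates are symmetric, reversing time and arrows preserves the law. Let $p_H(s)$ be the probability that no path in $H$ spans $[0,s]$. Constants $c,C\in(0,\infty)$ depend only on $d$ and the law of the environment unless stated otherwise.

\begin{lemma}[Restarting]\label{restart}
Let $H$ be a finite graph. Let $X_u$ be the total time for which $u$ is infected in the process on $H$ started with all sites infected. For $s,M>0$,
\[
p_H(s)\leq\frac{s}{\tau(H)},\qquad 1-p_H(s)\leq e^{1-s/(e\tau(H))},\qquad P(X_u\leq M)\leq\frac{M}{EX_u}.
\]
Moreover, $p_H(1)\geq e^{-C|H|}$ and $a\leq\tau(H)\leq e^{C|H|}$.
\end{lemma}

\begin{proof}
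Monotonicity and the Markov property give $1-p_H(js)\leq(1-p_H(s))^j$. Summing over $j\geq 0$ gives the first bound. Using steps of length $e\tau(H)$ and Markov's inequality gives the second. In the same way $P(X_u>jM)\leq P(X_u>M)^j$, which gives the third. With probability at least $e^{-C|H|}$ there is a recovery mark at every site, and no arrow, during $[0,1]$. This bounds $p_H(1)$ below and hence $\tau(H)$ above. Finally, a single site takes mean time at least $a$ to recover.
\end{proof}

\begin{lemma}[Supercritical strips]\label{strip}
Under \textup{(B)} there are $\ell$, $n_0$ and $c_1>0$ with the following property. If $n\geq n_0$ and $\Sigma_n$ is favourable, then
\[
P\big((x,0)\to(y,s)\text{ in }\Sigma_n\big)\geq c_1\qquad\text{for all }x,y\in\Sigma_n\text{ and } n/c_1\leq s\leq e^{c_1n}.
\]
We take $n_0$ large enough that this range of $s$ is nonempty.
\end{lemma}

\begin{proof}
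By monotonicity we may take the rates to be $\lambda_*$ and $\delta_*$. The block construction of Bezuidenhout and Grimmett \cite{BG1990} (see \cite[Proposition I.2.22 and Theorem I.2.23]{L1999}) takes place in a strip of bounded width. It shows that the process there dominates an oriented percolation of density arbitrarily close to one. Restrict this percolation to an interval of length of order $n$. By the contour argument \cite{D1984}, a given initial site is joined with probability at least $1/2$ to any given site of the right parity at any level between $Cn$ and $e^{cn}$. Connecting $(x,0)$ to the first block and the last block to $(y,s)$ costs a constant factor.
\end{proof}

The next lemma says that two clusters are unlikely to come close many times without being connected. It is a space-time version of the idea of Aizenman, Kesten and Newman \cite{AKN1987}.

\begin{lemma}[Two clusters]\label{twocluster}
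Let $x,y,v,v'$ be sites of a finite graph, let $\Delta>0$ and $m\geq1$, and suppose that $\kappa=P((v,0)\to(v',\Delta))>0$. Let $N$ be the number of $i\in\{1,\ldots,m\}$ for which the event
\[
G_i=\{(x,0)\to(v,(i-1)\Delta)\}\cap\{(v',i\Delta)\to(y,m\Delta)\}
\]
occurs. Then $E[N;\,(x,0)\not\to(y,m\Delta)]\leq\sqrt{m/\kappa}$.
\end{lemma}

\begin{proof}
Let $F$ be the indicator of $(x,0)\to(y,m\Delta)$, and $Z_i$ that of $(v,(i-1)\Delta)\to(v',i\Delta)$. Let $\mathcal{F}_i$ be generated by the marks and arrows outside the time interval $[(i-1)\Delta,i\Delta]$. Then $G_i\in\mathcal{F}_i$ and $Z_i$ is independent of $\mathcal{F}_i$, so $\mathrm{Cov}(F,Z_i)=E\,\mathrm{Cov}(F,Z_i\mid\mathcal{F}_i)$. The conditional covariance is nonnegative by the Harris inequality. On $G_i$ we have $FZ_i=Z_i$, so there it equals $\kappa P(F=0\mid\mathcal{F}_i)$. The $Z_i$ are independent, and therefore
\[
\kappa E[N;F=0]\leq\mathrm{Cov}\Big(F,\sum_{i=1}^m Z_i\Big)\leq\sqrt{m\kappa}.\qedhere
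\]
\end{proof}

Call an interval $[s,s']$ \textit{mixing} for $H$ if, for all $x,y\in H$,
\[
(x,s)\to H\times\{s'\}\ \text{ and }\ H\times\{s\}\to(y,s')\quad\text{imply}\quad(x,s)\to(y,s').
\]
Suppose that some pairs of sites have been declared \textit{close}. Call $[s,s']$ \textit{separating} for $H$ if there is an integer $\sigma$, with $[\sigma,\sigma+1]\subset[s,s']$, such that for all $x,y\in H$ and all close pairs $(v,v')$,
\begin{equation}\label{sep}
(x,s)\to(v,\sigma)\ \text{ and }\ (v',\sigma+1)\to(y,s')\quad\text{imply}\quad(x,s)\to(y,s').
\end{equation}
All paths here are in $H$. Restricting paths shows that both properties pass from an interval to any interval containing it. By induction we also have the following \textit{chaining property}. If $I_0,\ldots,I_j$ are consecutive mixing intervals, $j\geq 1$, and the union of each two neighbours is spanned by a path, then one path spans $I_0\cup\cdots\cup I_j$.

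\begin{lemma}[Mixing and separation]\label{mixing}
Let $H$ be finite, $\kappa\in(0,1]$, $m=\lceil4|H|^8/\kappa\rceil$ and $j\geq1$.
\begin{enumerate}
\item If $P((v,0)\to(v',\Delta))\geq\kappa$ for all $v,v'\in H$, then an interval of length at least $jm\Delta$ is mixing with probability at least $1-2^{-j}$.
\item If $P((v,0)\to(v',1))\geq\kappa$ for all close pairs, then an interval with integer endpoints and length at least $jm$ is separating with probability at least $1-2^{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta=1$ in part 2. Suppose that $[0,m\Delta]$ lacks the property in question. Then for each $i\leq m$ there are $x,y,v,v'$, with $(v,v')$ close in part 2, such that $G_i$ occurs and $(x,0)\not\to(y,m\Delta)$. By Lemma~\ref{twocluster} and Markov's inequality, this has probability at most $|H|^4/\sqrt{m\kappa}\leq1/2$. Now use $j$ disjoint subintervals.
\end{proof}

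Deducing a long lifetime from a coupling estimate, as we do next, is a familiar step; see \cite{M1999,MMVY2016,SV2017}.

\begin{lemma}[Metastability]\label{meta}
In the setting of part 1 of Lemma~\ref{mixing}, with $\Delta\geq1$,
\[
\tau(H)\geq c/p_H(S)\qquad\text{for all }S\geq C\Delta|H|^9/\kappa .
\]
\end{lemma}

\begin{proof}
Let $p=p_H(S)$. By Lemmas~\ref{restart} and \ref{mixing}, an interval of length $S/2$ fails to be mixing with probability at most $p$, provided $C$ is large. By chaining, $j\geq2$ consecutive such intervals are spanned with probability at least $1-2jp$. If $p\leq1/8$, take $j=\lfloor1/(4p)\rfloor$. Otherwise use $\tau(H)\geq a$.
\end{proof}

\begin{lemma}[Sufficient conditions]\label{suff}
Condition \textup{(A)} holds in each of the following cases.
\begin{enumerate}
\item The open cluster of the origin has finite mean size.
\item $2de\,\EE[\lambda_{\{0,e_1\}}]\,\EE[1/\delta_0]<1$.
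\end{enumerate}
\end{lemma}

\begin{proof}
In the first case the size of the cluster has an exponential tail \cite[Chapter 5]{K1982}. Here our site-bond model is viewed as site percolation on the subdivided lattice.

In the second case we compare with a reversible process in which only leaves recover; for a related comparison on $\Z$, see \cite{L1991}. Its states are the finite subtrees of $\Z^d$ rooted at the origin, and the empty set. An arrow from the tree to an undeleted site outside it adds that site as a child. A recovery mark removes a vertex only if it has no children. The tree then always contains the infected set.

Add a transition from $\emptyset$ to $\{0\}$ at rate one. The chain is reversible for the weights $\pi(U)=\prod_{e\in U}\lambda_e\prod_{x\in U}\delta_x^{-1}$, and so is the finite chain obtained by forbidding more than $k+1$ vertices. Counting jumps during an excursion from $\emptyset$, we see that $k+1$ vertices are reached with probability at most $(2dk/a)\sum_{|U|=k}\pi(U)$. There are at most $(2de)^k$ trees with $k$ vertices. Taking $\EE$ therefore gives a bound that is exponentially small in $k$.
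\end{proof}

\section{The lifetime of a wire}

Fix a cell $\cC$ with box $B$ of length $h$, and drop $\cC$ from the notation (\ref{betagamma}). A wire contains its strip, so Lemmas~\ref{restart} and \ref{strip} give
\begin{equation}\label{gammabounds}
c_1\leq\gamma<\infty.
\end{equation}
We first show that $\gamma$ can be bounded below using a single finite wire.

\begin{proposition}[Gluing]\label{glue}
There is a constant $C$, independent of the cell, such that for all $N\geq2$,
\[
\gamma h\geq\frac{g_N-C(|B|+\log N)}{N}.
\]
\end{proposition}

\begin{proof}
Every site of $\Gamma_N$ is joined to the strip by an open path of at most $|B|$ edges. The infection follows this path in either direction in time $|B|$ with probability at least $e^{-C|B|}$. By Lemma~\ref{strip}, Lemma~\ref{meta} applies with $\Delta=2|B|+Nh/c_1$ and $\kappa=e^{-C|B|}$. We may thus use it with $\log S=C(|B|+\log N)$.

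For $N'\leq N$, the wire $\Gamma_N$ contains $\lfloor N/N'\rfloor$ disjoint wires of $N'$ cells. By independence and Lemma~\ref{restart}, $p_{\Gamma_N}(S)\leq(Se^{-g_{N'}})^{\lfloor N/N'\rfloor}$. Hence
\begin{equation}\label{superadd}
g_N\geq\lfloor N/N'\rfloor\big(g_{N'}-C(|B|+\log N)\big).
\end{equation}
Now fix $N\geq2$ and put $N_j=N^{2^j}$. Applying (\ref{superadd}) to successive pairs gives, for every $j$,
\[
\frac{g_{N_j}}{N_j}\geq\frac{g_N}{N}-C\sum_{i\geq0}\frac{|B|+\log N_{i+1}}{N_i}\geq\frac{g_N-C(|B|+\log N)}{N}.
\]
For $N_j^2\leq N''<N_j^4$, one more application gives $g_{N''}/N''\geq g_{N_j}/N_j-o(1)$ as $j\to\infty$.
\end{proof}

\begin{proposition}[Survival on a wire]\label{wirebound}
For every cell,
\[
\limsup_{t\to\infty}\frac{-\log\bP(T>t)}{\log t}\leq\frac{\beta}{\gamma}.
\]
\end{proposition}

\begin{proof}
Let $\varepsilon>0$ and $N=\lceil(1+\varepsilon)\log t/(\gamma h)\rceil$. The Harris inequality gives $\PP(\cC^N)\geq e^{-\beta hN}$. For large $t$ we have $\tau(\Gamma_N)\geq2t$ on $\cC^N$, so a path in $\Gamma_N$ spans $[0,t]$ with probability at least $1/2$. A union bound over its starting site gives $N|B|\,\bP(T>t)\geq e^{-\beta hN}/2$. Let $t\to\infty$ and then $\varepsilon\to0$.
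\end{proof}

\section{Proof of Theorem~\ref{teo1}}

In this section we define
\[
b=\liminf_{t\to\infty}\frac{-\log\bP(T>t)}{\log t}.
\]
It is finite, by Proposition~\ref{wirebound} applied to the cell which only requires the strip to be favourable. Put
\[
K_0=(b+1)/c_0,\qquad K=5K_0+2/c_1.
\]
The central step is the following.

\begin{proposition}[Adding a scale]\label{step}
For every cell $\cC$ and every $\varepsilon>0$ there is a cell $\cC'$ such that
\[
\beta(\cC')\leq\beta(\cC)+\frac bK+\varepsilon,\qquad\gamma(\cC')\geq\gamma(\cC)+\frac1K-\varepsilon.
\]
\end{proposition}

Since $K$ does not depend on the cell, we may apply this $J$ times with $\varepsilon=1/J$. The resulting cell has
\[
\frac{\beta}{\gamma}\leq\frac{\beta(\cC)+Jb/K+1}{\gamma(\cC)+J/K-1}
\]
for large $J$, and the right-hand side tends to $b$. Together with Proposition~\ref{wirebound}, this proves the existence of the limit and the variational formula. We prove Proposition~\ref{step} in Sections 5.1--5.4, and show that $b>0$ in Section 5.5.

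Fix a cell $\cC$ with parameters $B,h,w,\beta,\gamma$. Let $t\to\infty$ along a sequence for which $\bP(T>t)=t^{-b+o(1)}$. All asymptotic notation refers to this limit. It may depend on $\cC$, but it is uniform in the environments considered. Set
\[
D=2\lceil K_0\log t\rceil,\qquad\Lambda=\Lambda_D,\qquad r_1=\lceil(\log D)^2\rceil,\qquad r_2=\lceil\sqrt D\,\rceil,
\]
\[
R=\big\lceil\exp\big((\log D)^{2d+2}\big)\big\rceil,\qquad M=\exp\big((\log D)^{2d+3}\big).
\]

\subsection{Selection of long-lived regions}

By (A), $\bP(\mathcal{R}\geq D/2)\leq C_0t^{-2(b+1)}$. So a path in $\Lambda_{D/2}$ spans $[0,t]$ with annealed probability at least $t^{-b+o(1)}$. By Lemma~\ref{restart}, environments with $\tau(\Lambda_{D/2})\leq t/D^2$ contribute at most $e^{1-D^2/e}$, which is negligible. Also $\tau(\Lambda_{D/2})\leq\sum_uEX_u$. Let $X$ be the total time for which the origin is infected in the process on $\Lambda$ started with all sites infected. A union bound over $u$, translation invariance and monotonicity give
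\begin{equation}\label{longlived}
\PP\Big(EX\geq\frac{t}{D^2|\Lambda|}\Big)\geq t^{-b+o(1)}.
\end{equation}

Call $x\in\Lambda$ \textit{$r$-active} if the process on $\Lambda$ started from $x$ reaches sup-distance $r$ from $x$ with quenched probability greater than $e^{-c_0r}$. By (A) and Markov's inequality, this has $\PP$-probability at most $C_0e^{-c_0r}$. Let $U_r(x)$ be the open component of $x$ in $\Lambda\cap(x+\Lambda_r)$. Being $r$-active is an increasing event, and it is guaranteed by the rates on the sites and open edges of $U_r(x)$.

Let $r\in\{r_1,r_2\}$. We apply the van den Berg--Kesten inequality, which holds for general product spaces \cite{AGH2018}. The probability that there are $\lceil D/r\rceil$ $r$-active sites whose sets $U_r$ are pairwise disjoint is at most
\[
\big(C_0|\Lambda|e^{-c_0r}\big)^{\lceil D/r\rceil}\leq e^{-c_0D/2}\leq t^{-b-1}.
\]
We may therefore remove these environments from the event in (\ref{longlived}). In each remaining environment, a maximal disjoint family consists of at most $D/r$ sets $U_r(x_j)$. For every $r$-active $x$, the set $U_r(x)$ meets one of them.

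Let $H$ be the open component of the origin in $\Lambda$. For $q=1,2$, let $A_q$ be the set of sites of $H$ that are $r_q$-active or lie in $\Lambda_{r_q}$. Group the $r_1$-active sites of $H$ according to the first set $U_{r_1}(x_j)$ that their own set meets, and treat the other sites of $A_1$ as singletons. This gives the second of the following two properties.
\begin{itemize}
\item[(P1)] $EX\geq t^{1-o(1)}$.
\item[(P2)] $A_1$ is partitioned into $o(D)$ \textit{classes}, and any two sites in a class are joined by an open path in $H$ of length at most $3(2r_1+1)^d$.
\end{itemize}

The set $A_2$ is covered by at most $\sqrt D+1$ translates of $\Lambda_{2r_2}$. Each translate meets the slab $\{x:|x_2+z|\leq w\}$ for $O(\sqrt D)$ integers $z$. By averaging, some integer $z\in[D^{3/4},2D^{3/4}]$ has the following property.
\begin{itemize}
\item[(P3)] The first coordinates of the sites of $A_2$ in the slab $\{|x_2+z|\leq w\}$ are covered by $O(D^{1/4})$ intervals, each of length $O(\sqrt D)$.
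\end{itemize}

There are at most $D$ possible values of $z$, so we can fix one at the cost of a factor $t^{o(1)}$ in probability. By inner regularity, there is then a compact set $\cG$ of environments on $\Lambda$, all satisfying (P1)--(P3) with this $z$, such that
\begin{equation}\label{probG}
\PP(\cG)\geq t^{-b+o(1)}.
\end{equation}

\subsection{Removing sites from a region}

The old wire will occupy part of the region. The next lemma shows that, with these sites removed, the region is still very unlikely to have only brief contact with the wire.

Take an environment in $\cG$ and a set $Q\subset H\setminus A_2$. Let $\partial$ consist of the origin and those sites of $H\setminus Q$ that are joined to $Q$ by an open edge. For $A\subset H$, run the process on $H\setminus Q$ from $A\setminus Q$. Let $Y(A)$ be the total time for which it meets $\partial$.

\begin{lemma}[Brief contact]\label{contact}
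Uniformly over $Q$ and over partitions $A_1=A^+\cup A^-$,
\[
P(Y(A^+)\leq M)\,P(Y(A^-)\leq M)\leq t^{-1+o(1)}.
\]
\end{lemma}

\begin{proof}
Both events are decreasing, and $Y(A_1)\leq Y(A^+)+Y(A^-)$. By the Harris inequality, the product is at most $P(Y(A_1)\leq2M)$.

Let $\xi'$ be the process on $H\setminus Q$ started from $A_1\setminus Q$, and let $\xi$ be the process on $H$ started from $H$. We couple them, with $\xi'\subset\xi$, using two independent graphical constructions. The first drives $\xi'$. The second supplies the recovery marks and outgoing arrows at the sites of $\xi\setminus\xi'$, and also the arrows from $\xi'$ into $Q$.

Every site of $\xi\setminus\xi'$ is the end of a path in the second construction. This path starts either at time zero in $(H\setminus A_1)\cup Q$, or at the head of an arrow from $\xi'$ into $Q$. A site outside $A_q$ infects the origin with probability at most $e^{-c_0r_q}$. Given $\xi'$, the expected number of arrows from $\xi'$ into $Q$ is at most $C|\Lambda|Y(A_1)$. So on $\{Y(A_1)\leq2M\}$, the conditional probability given $\xi'$ that the origin ever belongs to $\xi\setminus\xi'$ is at most
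\[
|\Lambda|e^{-c_0r_1}+C|\Lambda|Me^{-c_0r_2}=o(1).
\]
If the origin never does, then $X\leq Y(A_1)$. By Lemma~\ref{restart} and (P1),
\[
P(Y(A_1)\leq2M)\leq2P(X\leq2M)\leq\frac{4M}{EX}=t^{-1+o(1)}.\qedhere
\]
\end{proof}

\subsection{The new cell}

Let $h'$ be the smallest multiple of $h$ exceeding $K\log t$. Let $B'$ be the box with length $h'$ and transverse half-width $2D$. Put $u=(\lfloor h'/2\rfloor,z,0,\ldots,0)$, so that $u+\Lambda\subset B'$ for large $t$. The \textit{spur}
\[
\{\lfloor h'/2\rfloor,\ldots,\lfloor h'/2\rfloor+\ell\}\times\{0,\ldots,z\}\times\{0,\ldots,\ell\}^{d-2}
\]
is a copy of $\Sigma_{z+1}$ which contains $u$ and meets the main strip. Let $\cC'$ be the event that
\begin{enumerate}
\item $\cC^{h'/h}$ occurs;
\item the spur is favourable;
\item the environment on $u+\Lambda$ dominates the translate of some element of $\cG$.
\end{enumerate}
All three events are increasing, and the last is closed because $\cG$ is compact. So $\cC'$ is a cell. By the Harris inequality and (\ref{probG}),
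\[
\beta(\cC')h'\leq\beta h'+O(D^{3/4})+(b+o(1))\log t.
\]
This is the first inequality of Proposition~\ref{step}.

Put $k=D^d$ and $n=kh'$. In the next subsection we prove that
\begin{equation}\label{goal}
g_k(\cC')\geq\gamma n+k\log t-o(n).
\end{equation}
Since $|B'|=O(k)$, Proposition~\ref{glue} then gives $\gamma(\cC')\geq\gamma+1/K-o(1)$, which is the second inequality.

\subsection{The lifetimes multiply}

Fix $\omega\in(\cC')^k$, and let $\Gamma$ be the corresponding wire of $k$ new cells. Choose a multiple $S\geq 2R$ of $R$, with $\log S=O(D^d)=o(n)$, large enough for Lemma~\ref{meta} to apply to $\Gamma$. This is possible by the first paragraph of the proof of Proposition~\ref{glue}. Let $\cD$ be the event that no path in $\Gamma$ spans $[0,S]$. To prove (\ref{goal}) it suffices to show that
\begin{equation}\label{goal2}
P(\cD)\leq e^{-\gamma n-k\log t+o(n)}.
\end{equation}
We will see that, outside a negligible event, $\cD$ forces the old wire to break down at essentially one time. Around that time, each new region must have only brief contact with the wire, both forwards and backwards.

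\medskip\noindent\underline{Step 1: Disjoint parts of $\Gamma$.}
In the $i$th new cell choose a translate $\omega_i$ of an element of $\cG$ that is dominated by $\omega$. Let $H_i$, $A_{1,i}$ and $A_{2,i}$ be the associated sets. They lie in $\Gamma$, because the centre of the region is on the spur. We construct the process with rates $\omega_i$ on $H_i$ by independently adding recovery marks and deleting arrows. Its paths are then also paths for $\omega$.

The graph $\Gamma$ contains a wire of $n/h$ old cells. Discard each old cell whose range of first coordinates meets one of the intervals given by (P3) for some $i$. Let $W$ be the rest of the old wire. Then $W$ is disjoint from every $A_{2,i}$. It consists of $O(kD^{1/4})$ disjoint wires of total length $n-o(n)$.

For each $\varepsilon>0$ there is $C_\varepsilon$ such that $g_N(\cC)\geq(\gamma-\varepsilon)hN-C_\varepsilon$ for all $N$. Also $kD^{1/4}\log R=o(n)$. Applying Lemma~\ref{restart} to each of the disjoint wires therefore gives
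\begin{equation}\label{Wdies}
p_W(2R)\leq e^{-\gamma n+o(n)}.
\end{equation}
Put $Q_i=H_i\cap W$, and define $\partial_i$ from $\omega_i$ and $Q_i$ as in Section 5.2. The sets $W,H_1\setminus Q_1,\ldots,H_k\setminus Q_k$ are disjoint.

\medskip\noindent\underline{Step 2: Exceptional events.}
Let $V$ be the subgraph of $\Gamma$ formed by the whole old wire, the spurs, and all sites of $\Gamma$ joined to these by an open edge. It contains every $\partial_i$. Each site of $V$ is within $|B|+1$ open edges of the main strip or of a spur. Three applications of Lemma~\ref{strip} show that any site of $V$ infects any other within $V$, at time $2(|B|+1)+3n/c_1$, with probability at least some $\kappa_0=\kappa_0(\cC)>0$. After decreasing $\kappa_0$, the same lemma gives
\begin{equation}\label{trial}
P\big((v,0)\to V\times\{2R\}\text{ in }V\big)\geq\kappa_0\qquad\text{for all }v\in V.
\end{equation}

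Declare two sites of $\Gamma$ close if they are joined in $\Gamma$ by a path of at most $L=3(2r_1+1)^d$ edges. One infects the other at time $1$ with probability at least $(c/L)^L\geq\exp(-(\log D)^{2d+1})$. Both $n$ and $|\Gamma|$ are bounded by powers of $D$. By Lemma~\ref{mixing}, each interval $I_j=[jR,(j+1)R]$ is therefore mixing for $V$ and separating for $\Gamma$, except with probability $2\cdot2^{-n^2}$.

For $I_j\cup I_{j+1}\subset[0,S]$, say that there is a \textit{breakdown} at $j$ if no path in $V$ spans $I_j\cup I_{j+1}$. As $W\subset V$, its probability is bounded by (\ref{Wdies}). Let $\mathcal{B}$ be the event that either some $I_j\subset[0,S]$ fails to be mixing for $V$ or separating for $\Gamma$, or there are breakdowns at two indices differing by at least two. Breakdowns at two such indices are independent. The choice of $K$ and (\ref{gammabounds}) give $\gamma n\geq k\log t$. Hence
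\begin{equation}\label{bad}
P(\mathcal{B})\leq2S\,2^{-n^2}+S^2e^{-2\gamma n+o(n)}\leq e^{-\gamma n-k\log t+o(n)}.
\end{equation}

\medskip\noindent\underline{Step 3: Splitting at the breakdown.}
Suppose that $\cD\setminus\mathcal{B}$ occurs. By chaining there is a breakdown. Let $j$ be the first. The only other possible one is at $j+1$. By chaining again, paths in $V$ span $[0,jR]$ and $[(j+3)R,S]$ whenever these intervals have positive length.

Let $\sigma$ be a time as in (\ref{sep}) for the interval $I_j$, and put
\[
\xi=\{v:\Gamma\times\{0\}\to(v,\sigma)\},\qquad\zeta=\{v':(v',\sigma+1)\to\Gamma\times\{S\}\}.
\]
No site of $\xi$ is close to a site of $\zeta$, since otherwise (\ref{sep}) would produce a path spanning $[0,S]$. Let $A_i^+$ be the union of the classes of $A_{1,i}$ that meet $\xi$, and let $A_i^-$ be the union of the others. By (P2), $A_i^+\cap\zeta=\emptyset$ and $A_i^-\cap\xi=\emptyset$.

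There are at most $S^22^{o(kD)}=e^{o(n)}$ possible values of $j$, $\sigma$ and the $k$ partitions. For a fixed deterministic choice of them, let $\cD'$ be the event that
\begin{itemize}
\item[(i)] no path in $W$ spans $I_j\cup I_{j+1}$;
\item[(ii)] every $I_{j'}\subset[0,S]$ is mixing for $V$, and paths in $V$ span $[0,jR]$ and $[(j+3)R,S]$ when these have positive length;
\item[(iii)] for each $i$, no path in $\Gamma$ goes from $A_i^+\times\{\sigma+1\}$ to time $S$, or from time $0$ to $A_i^-\times\{\sigma\}$.
\end{itemize}
These $e^{o(n)}$ events cover $\cD\setminus\mathcal{B}$. It remains to bound the probability of each.

\medskip\noindent\underline{Step 4: All contacts are brief.}
Run the process with rates $\omega_i$ on $H_i\setminus Q_i$ forwards from $(A_i^+\setminus Q_i)\times\{\sigma+1\}$. Let $Y_i^+$ be the total time for which it meets $\partial_i$. Define $Y_i^-$ in the same way for the dual process run backwards from $(A_i^-\setminus Q_i)\times\{\sigma\}$. We claim that
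\begin{equation}\label{brief}
P(\cD'\cap\{Y_i^\pm>M\})\leq e^{-n^2}.
\end{equation}

Let $\theta_1$ be the first time at or after $(j+3)R$ at which the forward process meets $\partial_i$. Let $\theta_{m+1}$ be the first such time at or after $\theta_m+2R$. At time $\theta_m$ choose the first infected site $x_m\in\partial_i$ in some fixed order. Say that trial $m$ succeeds if a path in $V$ from $(x_m,\theta_m)$ lasts until time $\theta_m+2R$. By (\ref{trial}) and the strong Markov property, the first $n^3$ trials take place and all fail with probability at most $(1-\kappa_0)^{n^3}\leq e^{-n^2}$.

On $\cD'$, every trial with $\theta_m\leq S-2R$ fails. Indeed, a successful path would span some $I_{j'}\subset[(j+3)R,S]$. By (ii), this interval is mixing for $V$ and is also spanned by a path in $V$ that continues to time $S$. So $(x_m,\theta_m)$ would be connected to time $S$, contradicting (iii).

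By (iii), the forward process is dead at time $S$. Therefore $Y_i^+$ is at most $5R$ plus $2R$ times the number of trials with $\theta_m\leq S-2R$. Since $M>(2n^3+5)R$, this proves (\ref{brief}) for $Y_i^+$. The proof for $Y_i^-$ is the same with time reversed, using the path that spans $[0,jR]$.

\medskip\noindent\underline{Step 5: Independence.}
The event (i) depends only on marks and arrows within $W$. The variables $Y_i^+$ and $Y_i^-$ depend only on those within $H_i\setminus Q_i$, after time $\sigma+1$ and before time $\sigma$ respectively. Hence (i) and the $2k$ variables $Y_i^\pm$ are independent. By self-duality, $Y_i^\pm$ has the law of $Y(A_i^\pm)$ in Section 5.2. From (\ref{Wdies}), (\ref{brief}) and Lemma~\ref{contact},
\[
P(\cD')\leq2ke^{-n^2}+p_W(2R)\prod_{i=1}^kP(Y_i^+\leq M)P(Y_i^-\leq M)\leq e^{-\gamma n-k\log t+o(n)}.
\]
Summing over the choices in Step 3 and adding (\ref{bad}) gives (\ref{goal2}). This completes the proof of Proposition~\ref{step}.

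\subsection{Positivity of the exponent}

Suppose first that the open cluster of the origin has finite mean size. Its size then has an exponential tail. By Lemma~\ref{restart}, a cluster of at most $c\log t$ sites has mean extinction time at most $\sqrt t$, if $c$ is small. Markov's inequality now gives $b>0$.

Otherwise $\sum_x\PP(0\text{ is joined to }x\text{ by an open path})=\infty$. So there are $x\neq0$ and $m<\infty$ such that an open path of at most $m$ edges joins $0$ to $x$ with probability at least $e^{-c_0|x|/2}$, where $|x|$ is the sup-norm. Let $j=\lfloor c_2\log t\rfloor$. Here $c_2>0$ is so small that the infection follows any given open path of at most $jm$ edges in time $jm$ with probability at least $t^{-1/4}$. By (\ref{longlived}) and the Harris inequality, with $\PP$-probability at least
\[
t^{-b+o(1)}e^{-c_0j|x|/2}
\]
we have $EX\geq t^{1-o(1)}$ and such a path joins $0$ to $jx$.

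In such an environment $P(X>\sqrt t\,)\geq1/2$, by Lemma~\ref{restart}. On $\{X>\sqrt t\,\}$ the origin is infected at no fewer than $\sqrt t/(jm)$ successive stopping times spaced at least $jm$ apart. Each starts an attempt to follow the path, and the probability that so many attempts all fail is $o(1)$. So, with probability at least $1/4$, some infection path starting in $\Lambda\times\{0\}$ visits both $0$ and $jx$. This path reaches distance $j|x|/2$ from its starting site. By (A),
\[
\tfrac14\,t^{-b+o(1)}e^{-c_0j|x|/2}\leq C_0|\Lambda|e^{-c_0j|x|}.
\]
Hence $b\geq c_0c_2|x|/2>0$, and Theorem~\ref{teo1} is proved. \qed

\section{Proof of Theorem~\ref{teo2}}

For part 1, fix $\varepsilon\in(0,d/b)$. By additivity and Theorem~\ref{teo1},
\[
\bP(T_n>n^{d/b+\varepsilon})\leq|\Lambda_n|\,\bP(T>n^{d/b+\varepsilon})\leq n^{-b\varepsilon+o(1)}.
\]
For the other bound, put $t=n^{d/b-\varepsilon}$ and $r=\lceil K_0\log t\rceil$. By Theorem~\ref{teo1} and (A), a path in $\Lambda_r$ spans $[0,t]$ with annealed probability at least $t^{-b+o(1)}$. The box $\Lambda_n$ contains $n^{d-o(1)}$ disjoint translates of $\Lambda_r$, and they are independent under $\bP$. Therefore
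\[
\bP(T_n\leq n^{d/b-\varepsilon})\leq\exp\big(-n^{b\varepsilon+o(1)}\big).
\]
Both bounds are summable along $n=2^j$. Since $T_n$ increases with $n$, part 1 follows from the Borel--Cantelli lemma.

For part 2, let $\xi_s$ be the process started from the origin and put $Z=\int_0^\infty|\xi_s|\,\mathrm{d}s$. Write $\mathbf{E}$ for the annealed expectation. By duality, $\rho(\eta)=\mathbf{E}[1-e^{-\eta Z}]$. Moreover $T\leq Z\leq(2\mathcal{R}+1)^dT$. By (A), $\bP(\mathcal{R}>C\log(1/\eta))\leq\eta^2$ for a suitable $C$ and all small $\eta$. Hence
\[
\tfrac12\,\mathbf{E}\min(1,\eta T)\leq\rho(\eta)\leq C(\log(1/\eta))^d\,\mathbf{E}\min(1,\eta T)+\eta^2.
\]
Finally, Theorem~\ref{teo1} gives
\[
\mathbf{E}\min(1,\eta T)=\eta\int_0^{1/\eta}\bP(T>t)\,\mathrm{d}t=\eta^{\min(b,1)+o(1)}.
\]
This completes the proof. \qed

\end{document}
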